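\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Comp}{Comp}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

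\title{On the smallest singular value of the product of non-centered random and deterministic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an $n\times n$ real random matrix whose entries are independent, uniformly anti-concentrated, and of variance at most $K$, and suppose that $\|\E A\|_{\HS}^2\le Kn^2$. We show that for each fixed invertible matrix $M$ and all $\eps\ge0$,
\[
\PP\Bigl(s_{\min}(MA)\le\frac{\eps}{\|M^{-1}\|_{\HS}}\Bigr)\le C\eps+e^{-cn}.
\]
Letwin and Polavarapu proved this for centered entries of unit variance and bounded fourth moment, and asked whether the fourth moment is needed. We remove that assumption, together with the centering and the equality of the variances. The main step extends the Gaussian estimate of Sankar, Spielman and Teng for $\|A^{-1}b\|_2$, with $b$ a fixed vector, to this class of matrices.
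\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

\noindent The invertibility of an $n\times n$ real random matrix $A=(a_{ij})$ is measured by
\[
s_{\min}(A)=\min_{x\in S^{n-1}}\|Ax\|_2 .
\]
Edelman~\cite{Edelman} showed that this quantity has order $1/\sqrt n$ for Gaussian entries, and Rudelson and Vershynin~\cite{RV08} found the optimal lower tail for i.i.d.\ sub-gaussian entries. Write $\mc L(\xi,r)=\sup_{u\in\R}\PP(|\xi-u|<r)$ for the L\'evy concentration function. Following work on heavy tails in~\cite{RT,Liv}, Livshyts, Tikhomirov and Vershynin~\cite[Theorem~1.1]{LTV} proved that
\begin{equation}\label{eq:LTV}
\PP\Bigl(s_{\min}(A)\le\frac{\eps}{\sqrt n}\Bigr)\le C\eps+2e^{-cn},\qquad\eps\ge0,
\end{equation}
whenever the entries are independent, $\mc L(a_{ij},1)\le\kappa<1$, and $\E\|A\|_{\HS}^2\le Kn^2$. Here $C,c>0$ depend only on $K$ and $\kappa$.

\medskip\noindent Now multiply $A$ by a fixed invertible matrix $M$. From \eqref{eq:LTV} one gets a lower bound for $s_{\min}(MA)$ at the scale $1/(\sqrt n\|M^{-1}\|_{\op})$. Letwin and Polavarapu~\cite[Theorem~1.1]{LP} improved this to $1/\|M^{-1}\|_{\HS}$, which can be larger by a factor of order $\sqrt n$. They assumed anti-concentration together with $\E a_{ij}=0$, $\E a_{ij}^2=1$ and $\E a_{ij}^4\le K$, and posed the removal of the last condition as a problem. Our main result solves this problem and also relaxes the other two moment conditions.

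\begin{theorem}\label{thm:main}
Let $K\ge1$ and $\kappa\in(0,1)$. Let $A=(a_{ij})$ be an $n\times n$ real random matrix with independent entries such that
\begin{equation}\label{eq:hyp}
\max_{i,j}\mc L(a_{ij},1)\le\kappa,\qquad \max_{i,j}\Var(a_{ij})\le K,\qquad \|\E A\|_{\HS}^2\le Kn^2 .
\end{equation}
There are $C,c>0$, depending only on $K$ and $\kappa$, such that for every fixed invertible $n\times n$ matrix $M$ and every $\eps\ge0$,
\begin{equation}\label{eq:main}
\PP\Bigl(s_{\min}(MA)\le\frac{\eps}{\|M^{-1}\|_{\HS}}\Bigr)\le C\eps+e^{-cn}.
\end{equation}
\end{theorem}

\noindent In particular, \eqref{eq:main} holds for all independent, uniformly anti-concentrated entries with $\E a_{ij}^2\le K$. The bound is optimal up to the constants: for Gaussian $A$, every $M$ and small $\eps$, the probability is at least $c\eps$ by \cite[Proposition~5.4]{LP}, and the exponential term is needed for random signs. Since $1/s_{\min}(MA)=\|A^{-1}M^{-1}\|_{\op}$, Theorem~\ref{thm:main} is a consequence of the following stronger statement. Norms involving $A^{-1}$ are taken to be $+\infty$ when $A$ is singular.

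\begin{theorem}\label{thm:inverse}
Under the hypotheses of Theorem~\ref{thm:main}, for every fixed nonzero $n\times m$ matrix $B$ and every $\eps>0$,
\[
\PP\Bigl(\|A^{-1}B\|_{\HS}\ge\frac{\|B\|_{\HS}}{\eps}\Bigr)\le C\eps+e^{-cn}.
\]
In particular, $\PP(\|A^{-1}b\|_2\ge1/\eps)\le C\eps+e^{-cn}$ for every fixed unit vector $b$.
\end{theorem}

\noindent For a Gaussian matrix with arbitrary mean, the estimate for $\|A^{-1}b\|_2$ is due to Sankar, Spielman and Teng~\cite{SST}, whose proof rests on rotational invariance. For discrete entries some restriction on the mean is unavoidable, already when $M=\Id$; see \cite{TV,JSS}. The restriction in \eqref{eq:hyp} is the one under which \eqref{eq:LTV} is proved.

\begin{remark}
The proof in \cite{LP} is based on the estimate $\E[z_jz_j^\top]\preceq(C/n)\Id$, where $z_j$ is a unit normal to the columns of $A$ other than the $j$-th. This estimate is false under \eqref{eq:hyp}. If $A-10\sqrt n\,\Id$ is standard Gaussian, then $z_j$ is parallel to $A^{-\top}e_j$, and $|\ip{z_j}{e_j}|\ge2/5$ with high probability. A different argument is therefore required.
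\end{remark}

\noindent Several recent papers are related. For i.i.d.\ symmetric sub-gaussian entries, H\"aggblom~\cite{Hag} found the asymptotics of the probability in \eqref{eq:main} when $e^{-cn}\le\eps\le n^{-C}$. Shi, Yu and Yu~\cite{SYY} studied products with random combinatorial matrices. Fernandez and Polavarapu~\cite{FP} bounded the intermediate singular values of $A$ itself for centered entries of unit variance, with no higher moments. We note that \eqref{eq:hyp} is still more restrictive than the hypothesis of \eqref{eq:LTV} in one respect: we bound each variance, whereas \cite{LTV} bounds only their average. We have not been able to decide whether the average suffices for \eqref{eq:main}.

\medskip\noindent Section~\ref{sec:2} collects notation and identities and outlines the proof. Section~\ref{sec:3} deals with compressible vectors. Section~\ref{sec:4} contains the main new estimate, which concerns a regularized inverse of $A$. Section~\ref{sec:5} removes the regularization and proves Theorems~\ref{thm:main} and~\ref{thm:inverse}.

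\section{Preliminaries and proof overview}\label{sec:2}

\subsection{Notation and conventions}
The letters $c,C$ stand for positive constants that depend only on $K$ and $\kappa$ and may differ between occurrences. The matrix $A$ always satisfies \eqref{eq:hyp}, so $\E\|A\|_{\HS}^2\le2Kn^2$. Its columns are $Y_1,\dots,Y_n$, and its rows, written as column vectors, are $R_1,\dots,R_n$. We write $[n]=\{1,\dots,n\}$, $x_J$ for the restriction of a vector to the coordinates in $J$, and $\preceq$ for the Loewner order. We assume that $n$ is large in terms of $K$ and $\kappa$; the remaining dimensions are treated at the end of Section~\ref{sec:5}.

\subsection{Regularized inverses}
Let $\eta>0$, let $E\subset\R^n$ be a subspace, and let $P$ be the orthogonal projection onto $E^\perp$. Define
\begin{gather*}
G^E=P(PAA^\top P+\eta^2\Id)^{-1}P,\qquad
Q^E=\eta^2(A^\top PA+\eta^2\Id)^{-1}=\Id-A^\top G^EA,\\
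N^E=\tr Q^E=\dim E+\eta^2\tr G^E .
\end{gather*}
We omit the superscript when $E=\{0\}$. We use the superscript $b$ when $E=\R b$, and $I$ when $E=\Span\{e_i:i\in I\}$; the latter amounts to deleting the rows in $I$. The number $N$ is a smoothed count of the singular values of $A$ below $\eta$.

Since $x^\top G^Ex=\max_{y\perp E}\bigl(2\ip xy-\|A^\top y\|_2^2-\eta^2\|y\|_2^2\bigr)$, for $E\subset F$ we have
\begin{equation}\label{eq:mono}
G^F\preceq G^E\preceq\eta^{-2}\Id,\qquad Q^E\preceq Q^F\preceq\Id,\qquad N^E\le N^F\le N^E+\dim F-\dim E.
\end{equation}
The singular value decomposition of $PA$ gives
\begin{equation}\label{eq:ward}
G^EAA^\top G^E+\eta^2(G^E)^2=G^E,\qquad \eta^2A^\top(G^E)^2A\preceq Q^E .
\end{equation}
Let $Z$ consist of the columns of $A$ indexed by $J\subset[n]$. Let $\Gamma$ be defined as $G^E$, but with these columns removed, and put $H=\Id+Z^\top\Gamma Z$. By the Woodbury formula,
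\begin{equation}\label{eq:wood}
(Q^E_{jl})_{j,l\in J}=H^{-1},\qquad G^EZ=\Gamma ZH^{-1},\qquad \Gamma=G^E+G^EZHZ^\top G^E .
\end{equation}
For rows, the Schur complement formula gives
\begin{equation}\label{eq:schur}
1/G^I_{ii}=\eta^2+R_i^\top Q^{I\cup\{i\}}R_i,\qquad i\notin I.
\end{equation}
Finally, for a unit vector $b$ put
\[
p=A^\top b,\qquad q=b^\top Gb .
\]
Then
\begin{equation}\label{eq:b}
q^{-1}=\eta^2+p^\top Q^bp,\qquad A^\top Gb=q\,Q^bp,\qquad Q=Q^b-q\,Q^bpp^\top Q^b .
\end{equation}
Indeed, let $\Delta=\eta^2+p^\top Q^bp$. Since $\eta^2Q^{-1}=\eta^2(Q^b)^{-1}+pp^\top$, the Sherman--Morrison formula yields $Q=Q^b-Q^bpp^\top Q^b/\Delta$. Hence $A^\top Gb=\eta^{-2}Qp=Q^bp/\Delta$ and $\eta^2q=1-p^\top A^\top Gb=\eta^2/\Delta$.

\subsection{Overview of the proof}
As in \cite{SST}, testing against a Gaussian vector reduces Theorem~\ref{thm:inverse} to the case of one unit vector $b$. The quantity $q$ is a regularized version of $\|A^{-1}b\|_2^2$. Moving the column $Y_j$ in the direction $b$ changes $p_j$ and leaves $Q^b$ fixed. We replace rotational invariance by an approximate integration by parts in these $n$ directions, in the spirit of Stein's method (see \cite{Cha}; for smooth densities, integration by parts is a familiar tool for Wegner estimates \cite{MS}). It takes the form
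\[
\E\sum_j\partial_jV_j=\E\sum_jr_jV_j+\text{error},
\]
where $\partial_j$ is the derivative in the $j$-th direction, $r_j$ is a centered function of $Y_j$, and $V_j$ is a bounded test function. We choose $V_j$ so that the left side is large when $q$ is large, and so that the correlations between different columns factorize. This makes the first term on the right $O(\sqrt n)$, whatever the mean of $A$. For $\eta\ge L/\sqrt n$, the error is at most a constant plus $C/L$ times the quantity being estimated, so it can be absorbed when $L$ is large. The outcome is Theorem~\ref{thm:key}.

To pass below the scale $L/\sqrt n$ we use the distance argument of Rudelson and Vershynin~\cite{RV08}. Here $\ip{z_j}{b}$ may be much larger than $1/\sqrt n$, but Theorem~\ref{thm:key} shows that, on average, this happens only when $\ip{z_j}{Y_j}$ is large as well. A weighted form of the small ball estimate of \cite{LTV} then finishes the proof.

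\section{The compressible bound}\label{sec:3}

\noindent Let $\Comp(\delta,\rho)$ be the set of unit vectors within distance $\rho$ of a unit vector having at most $\delta n$ nonzero coordinates.

\begin{lemma}[{\cite[Lemma~5.3]{Liv}, as stated in \cite[Lemma~2.1]{LTV}}]\label{lem:comp}
Let $A'$ be an $n\times n$ matrix with independent entries, $\mc L(a'_{ij},1)\le\kappa'<1$ and $\E\|A'\|_{\HS}^2\le K'n^2$. There are $\delta_1,\rho_1,c_1\in(0,1)$, depending only on $K'$ and $\kappa'$, such that with probability at least $1-2e^{-c_1n}$ one has $\|A'x\|_2>c_1\sqrt n$ for all $x\in\Comp(\delta_1,\rho_1)$.
\end{lemma}

\noindent We need a version that allows a bounded number of rows to be deleted. Given $\delta,\rho\in(0,1)$, call $x$ \emph{spread} if $\|x_{J^c}\|_2\ge\rho\|x\|_2$ whenever $|J|\le\delta n$. A spread vector has more than $\delta n$ coordinates with $|x_j|\ge\rho\|x\|_2/\sqrt n$. Let $A^I$ be $A$ with the rows in $I$ deleted.

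\begin{proposition}\label{prop:spread}
There are $\delta,\rho,c_0\in(0,1)$, depending only on $K$ and $\kappa$, such that for each $I\subset[n]$ with $|I|\le41$ the event
\[
\mc S_I=\bigl\{\text{every $x$ with }\|A^Ix\|_2\le c_0\sqrt n\,\|x\|_2\text{ is spread}\bigr\}
\]
has probability at least $1-2e^{-c_0n}$.
\end{proposition}

\begin{proof}
Replace the rows in $I$ by independent random sign vectors, and apply Lemma~\ref{lem:comp} to the resulting matrix $A'$. A unit vector $x$ that is not spread lies in $\Comp(\delta,\sqrt2\rho)$ and has $\|x\|_1\le(\sqrt\delta+\rho)\sqrt n$. Thus $\|A^Ix\|_2\ge\|A'x\|_2-\sqrt{41}(\sqrt\delta+\rho)\sqrt n$. Take $\delta$ and $\rho$ small, and $c_0=c_1/2$.
\end{proof}

\noindent The constants $\delta,\rho,c_0$ are fixed from now on. Let $\widetilde Q^I\preceq Q^I$ be the part of the spectral decomposition of $Q^I$ corresponding to the eigenvalues of $(A^I)^\top A^I$ in $[0,c_0^2n]$. Then
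\begin{equation}\label{eq:tilde}
\tr\widetilde Q^I\ge N^I-\eta^2/c_0^2,\qquad\text{and on $\mc S_I$ every vector in the range of $\widetilde Q^I$ is spread.}
\end{equation}
This lets us bound the diagonal of $G^I$, by a Fourier argument of the type used in \cite{RV09}.

\begin{lemma}\label{lem:diag}
If $n^{-1/2}\le\eta\le c_0$, $|I|\le40$ and $i\in[n]$, then
\[
\E\bigl[(N^IG^I_{ii})^2\,\one_{\{N^I\ge40\}}\bigr]\le C .
\]
\end{lemma}

\begin{proof}
Let $\bar a$ be the difference of two independent copies of an entry $a$. By \eqref{eq:hyp} and Chebyshev's inequality, $\PP(1\le|\bar a|\le C)\ge(1-\kappa)/2$. Hence $|\E e^{\mathrm i\theta a}|^2=\E\cos(\theta\bar a)\le1-c\theta^2$ for $|\theta|\le c$. At most $\delta n$ coordinates of a vector $\zeta$ exceed $\|\zeta\|_2/\sqrt{\delta n}$ in absolute value. Therefore
\begin{equation}\label{eq:char}
|\E e^{\mathrm i\ip{\zeta}{R_i}}|\le e^{-c\|\zeta\|_2^2}\qquad\text{if $\zeta$ is spread and $\|\zeta\|_2^2\le cn$.}
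\end{equation}

We may assume $i\notin I$, since otherwise $G^I_{ii}=0$. Put $I'=I\cup\{i\}$, $N'=N^{I'}\ge N^I$, and $X=N'G^I_{ii}$. Always $X\le n/\eta^2\le n^2$, so the complement of $\mc S_{I'}$ contributes at most $2n^4e^{-c_0n}$. Condition on the rows outside $I'$, and suppose that $\mc S_{I'}$ holds and $N'\ge40$. By \eqref{eq:tilde}, $\tr\widetilde Q^{I'}\ge N'/2$.

Let $1\le t\le\sqrt n$, and put $\zeta=(t\widetilde Q^{I'}/N')^{1/2}g$, where $g$ is an independent standard Gaussian vector. By \eqref{eq:schur} and \eqref{eq:char},
\begin{align*}
\PP(X\ge t)&\le\PP\bigl(R_i^\top\widetilde Q^{I'}R_i\le N'/t\bigr)
\le e^{1/2}\,\E\exp\Bigl(-\frac{t}{2N'}R_i^\top\widetilde Q^{I'}R_i\Bigr)\\
&=e^{1/2}\,\E e^{\mathrm i\ip{\zeta}{R_i}}
\le e^{1/2}\bigl(\E e^{-c\|\zeta\|_2^2}+\PP(\|\zeta\|_2^2>cn)\bigr).
\end{align*}
Since $\E\|\zeta\|_2^2\le t$, we have $\E\|\zeta\|_2^{20}\le Ct^{10}$, and the last probability is at most $C(t/n)^{10}\le Ct^{-10}$. The eigenvalues $\lambda_l$ of $\widetilde Q^{I'}$ lie in $[0,1]$, so by concavity of the logarithm
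\[
\E e^{-c\|\zeta\|_2^2}=\prod_l\Bigl(1+\frac{2ct\lambda_l}{N'}\Bigr)^{-1/2}
\le\Bigl(1+\frac{2ct}{N'}\Bigr)^{-N'/4}\le\Bigl(1+\frac{2ct}{40}\Bigr)^{-10}.
\]
Thus $\PP(X\ge t)\le Ct^{-10}$ for $1\le t\le\sqrt n$. It follows that $\E X^2\le C+Cn^4\cdot n^{-5}\le C$.
\end{proof}

\section{The regularized bound}\label{sec:4}

\noindent The purpose of this section is to prove the following estimate.

\begin{theorem}\label{thm:key}
There is $L\ge1$, depending only on $K$ and $\kappa$, such that for $\eta=L/\sqrt n$, every unit vector $b$ and every $\eps>0$,
\[
\E\sqrt{\min(N,1)\,q}\le C,\qquad \PP(q\ge\eps^{-2})\le C\eps+2e^{-c_0n}.
\]
\end{theorem}

\noindent We begin with integration by parts in one entry. Put $X_{ij}=a_{ij}-\E a_{ij}$ and
\[
S_{ij}=\frac{\sgn X_{ij}-\E\sgn X_{ij}}{\E|X_{ij}|}.
\]
Since $\E|X_{ij}|\ge1-\kappa$, we have $|S_{ij}|\le C$. Moreover $\E S_{ij}=0$ and $\E[S_{ij}X_{ij}]=1$.

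\begin{lemma}\label{lem:stein}
Let $\ell:\R\to(0,\infty)$ be $1$-Lipschitz. Let $\varphi:\R\to\R^d$ be a $C^2$ function with $\|\varphi\|_2\le1$, $\|\varphi'\|_2\le C/\ell$ and $\|\varphi''\|_2\le C/\ell^2$. Then
\[
\bigl\|\E[S_{ij}\varphi(a_{ij})]-\E\varphi'(a_{ij})\bigr\|_2\le C\,\E\,\ell(a_{ij})^{-2}.
\]
\end{lemma}

\begin{proof}
Drop the indices, and write $m=\E a$, $\ell_0=\ell(m)$ and $\omega=\E\,\ell(a)^{-2}$. By Jensen's inequality, $\omega\ge1/\E\,\ell(a)^2\ge1/(2\ell_0^2+2K)$. If $\ell_0\le1$, then $\omega\ge c$, and both terms on the left have norm at most $C(1+\omega)\le C\omega$.

Suppose $\ell_0>1$, so that $\ell_0^{-2}\le C\omega$. We claim that
\[
\|\varphi(a)-\varphi(m)-X\varphi'(m)\|_2\le\frac{CX^2}{\ell_0^2},\qquad
\|\varphi'(a)-\varphi'(m)\|_2\le\frac{C(1+X^2)}{\ell_0^2}+\frac{C}{\ell(a)^2}.
\]
If $|X|\le\ell_0/2$, then $\ell\ge\ell_0/2$ between $m$ and $a$, and Taylor's formula applies. If $|X|>\ell_0/2$, the left sides are at most $2+C|X|/\ell_0$ and $C+C\ell(a)^{-2}$ respectively, and $1\le2|X|/\ell_0\le4X^2/\ell_0^2$. This proves the claim. Hence both $\E[S\varphi(a)]$ and $\E\varphi'(a)$ are within $C\omega$ of $\varphi'(m)$.
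\end{proof}

\noindent The functions to which we apply the lemma are built from nowhere vanishing affine maps $\psi:\R\to\R^d$. For such a map, $\ell_\psi=\|\psi\|_2/\|\psi'\|_2$ is $1$-Lipschitz (or identically infinite), and differentiation gives
\begin{equation}\label{eq:affine}
\bigl\|(\psi/\|\psi\|_2)^{(k)}\bigr\|_2+\bigl|(\log\|\psi\|_2)^{(k)}\bigr|\le C\ell_\psi^{-k},\qquad k=1,2.
\end{equation}

\medskip\noindent For the next three lemmas, fix a unit vector $b$ and parameters $n^{-1/2}\le\eta\le c_0$ and $0\le\eps\le1$. The constants will not depend on them. Let $F=\Span\{b,e_1,\dots,e_{40}\}$, and define
\[
\xi=\frac{Q^bp}{\sqrt{q^{-1}+\eps^2}},\qquad V_j=\frac{\xi_j}{\sqrt{Q^F_{jj}}},\qquad r_j=\sum_{i=1}^nb_iS_{ij}.
\]
Let $\partial_j=\sum_ib_i\,\partial/\partial a_{ij}$, the derivative under $Y_j\mapsto Y_j+tb$, and put
\[
D=\frac1{\sqrt n}\sum_{j=1}^n\partial_jV_j .
\]
Our first observation is that $D$ detects large values of $q$.

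\begin{lemma}\label{lem:lower}
We always have $D\ge0$. On the event $\mc S_\emptyset$ the following hold.
\begin{enumerate}
\item[(a)] If $\eps=0$, then $D\ge c\min(N,1)\sqrt q-C$.
\item[(b)] If $\eps>0$ and $q\ge\eps^{-2}$, then $D\ge c/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Y_j\mapsto Y_j+tb$ fixes $Q^b$ and $Q^F$, and replaces $p$ by $p+te_j$. By \eqref{eq:b} and the inequality $(Q^bp)_j^2\le Q^b_{jj}\,p^\top Q^bp\le Q^b_{jj}/q$,
\[
\partial_j\xi_j=\frac{Q^b_{jj}}{(q^{-1}+\eps^2)^{1/2}}-\frac{(Q^bp)_j^2}{(q^{-1}+\eps^2)^{3/2}}
\ge\frac{\eps^2Q^b_{jj}}{(q^{-1}+\eps^2)^{3/2}}\ge0 .
\]
The set $J=\{j:Q^F_{jj}>N^F/(\delta n)\}$ has at most $\delta n$ elements, and
\[
D\ge\sqrt{\delta/N^F}\,\sum_{j\notin J}\partial_j\xi_j,\qquad 1\le N^F\le N+41 .
\]
On $\mc S_\emptyset$, applying \eqref{eq:tilde} to the eigenvectors of $\widetilde Q$ gives $\sum_{j\notin J}Q_{jj}\ge\rho^2(N-\eta^2/c_0^2)$.

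If $\eps=0$, then $\partial_j\xi_j=\sqrt q\,Q_{jj}$ by \eqref{eq:b}. Since $N/\sqrt{N+41}\ge c\min(N,1)$ and $\eta^2\sqrt q\le\eta\le1$, part (a) follows.

In case (b), $\partial_j\xi_j\ge Q^b_{jj}/(3\eps)$. Take a unit vector $v$ with $Av\in\R b$. Then $Q^bv=v$, so $Q^b\succeq vv^\top$ and $\|Av\|_2^2=\ip pv^2\le p^\top Q^bp\le1/q\le1$. Thus $v$ is spread. Since also $Q^b\succeq Q$, we get $\sum_{j\notin J}Q^b_{jj}\ge\rho^2\max(1,N-1)\ge c\sqrt{N^F}$.
\end{proof}

\noindent Next we integrate by parts.

\begin{lemma}\label{lem:ibp}
We have
\[
\E D\le\frac1{\sqrt n}\,\E\sum_jr_jV_j+\frac C{\sqrt n}\,\E\Bigl[(N+1)\sum_i|b_i|G_{ii}\Bigr].
\]
\end{lemma}

\begin{proof}
Fix $j$. For $E\in\{\{0\},\R b,F\}$, let $\Gamma^E$ be the matrix in \eqref{eq:wood} for $J=\{j\}$, and put
\[
\psi^E=\bigl(1,(\Gamma^E)^{1/2}Y_j\bigr),\qquad h^E=\|\psi^E\|_2^2=1/Q^E_{jj}.
\]
As before, we omit the superscript $\{0\}$. Let $\beta=b^\top\Gamma b$ and $u=Y_j^\top\Gamma b/\sqrt\beta$. The matrices $\Gamma^E$ do not depend on $Y_j$, and $\Gamma^b=\Gamma-\Gamma bb^\top\Gamma/\beta$. Hence $h=h^b+u^2$, and \eqref{eq:wood} gives $(A^\top Gb)_j=\sqrt\beta\,u/h$ and $q=\beta h^b/h$. By \eqref{eq:b}, $\xi=A^\top Gb/\sqrt{q+\eps^2q^2}$. Therefore
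\begin{equation}\label{eq:V}
V_j=\frac{u}{\sqrt{h+\eps^2\beta h^b}}\cdot\sqrt{\frac{h^F}{h^b}} .
\end{equation}

Regard $V_j$ as a function of the single entry $a_{ij}$, and define
\[
\ell_{ij}=\min_E\ell_{\psi^E},\qquad\text{that is,}\qquad \ell_{ij}^{-2}=\max_E\,\Gamma^E_{ii}/h^E .
\]
This function is finite, positive and $1$-Lipschitz. The first factor in \eqref{eq:V} is a coordinate of $\psi/\|\psi\|_2$ for $\psi=(u,\sqrt{1+\eps^2\beta}\,\psi^b)$, and
\[
\ell_\psi^{-2}=\frac{\Gamma_{ii}+\eps^2\beta\Gamma^b_{ii}}{h+\eps^2\beta h^b}\le\ell_{ij}^{-2}.
\]
The second factor equals $\exp(\log\|\psi^F\|_2-\log\|\psi^b\|_2)$, and it is at most $1$ by \eqref{eq:mono}. By \eqref{eq:affine}, we may apply Lemma~\ref{lem:stein} with $\ell=\ell_{ij}$, conditionally on the other entries. Multiplying by $b_i$ and summing gives
\[
\bigl|\E[r_jV_j]-\E\,\partial_jV_j\bigr|\le C\sum_i|b_i|\,\E\,\ell_{ij}^{-2}.
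\]
By \eqref{eq:wood}, $\Gamma^E_{ii}/h^E=G^E_{ii}Q^E_{jj}+(G^EA)_{ij}^2$. By \eqref{eq:ward} and \eqref{eq:mono}, the sum of the right side over $j$ is at most $(N^E+1)G^E_{ii}\le(N+42)G_{ii}$. The lemma follows.
\end{proof}

\noindent The normalization of $V_j$ by $\sqrt{Q^F_{jj}}$ is designed for the next lemma. The vectors $e_1,\dots,e_{40}$ were included in $F$ so that Lemma~\ref{lem:diag} applies in its proof.

\begin{lemma}\label{lem:decouple}
We have $\E\bigl(\sum_jr_jV_j\bigr)^2\le Cn$.
\end{lemma}

\begin{proof}
Let $w_j=r_j/\sqrt{Q^F_{jj}}$. By Cauchy--Schwarz, \eqref{eq:b} and \eqref{eq:mono},
\[
\Bigl(\sum_jr_jV_j\Bigr)^2=\frac{(w^\top Q^bp)^2}{q^{-1}+\eps^2}\le w^\top Q^bw\le w^\top Q^Fw .
\]
\emph{For the rest of this proof, $G,Q,N$ denote $G^F,Q^F,N^F$.} The diagonal terms of $w^\top Qw$ have expectation $\sum_j\E r_j^2\le Cn$.

\medskip\noindent\textit{Factorization.}
Fix $j\ne l$, and let $\Gamma$ and $H$ be as in \eqref{eq:wood} for $E=F$ and $J=\{j,l\}$. Write $h_j=1+Y_j^\top\Gamma Y_j$ and $h_l=1+Y_l^\top\Gamma Y_l$ for the diagonal entries of $H$. Inverting this $2\times2$ matrix gives
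\[
\frac{Q_{jl}}{\sqrt{Q_{jj}Q_{ll}}}=-\ip{\Phi(Y_j)}{\Phi(Y_l)},\qquad\text{where }\ \Phi(y)=\frac{\Gamma^{1/2}y}{\sqrt{1+y^\top\Gamma y}} .
\]
Let $\E'$ denote expectation over $Y_j$ and $Y_l$, with the other columns fixed. By independence,
\[
\E'[w_jw_lQ_{jl}]=-\bigl\langle\E'[r_j\Phi(Y_j)],\,\E'[r_l\Phi(Y_l)]\bigr\rangle .
\]
Since $\Gamma b=0$, the derivative of $\Phi$ in the direction $b$ vanishes. Thus Lemma~\ref{lem:stein} and \eqref{eq:affine} give $\|\E'[r_j\Phi(Y_j)]\|_2\le C\,\E'[\tau/h_j]$, where $\tau=\sum_i|b_i|\Gamma_{ii}$. (Coordinates with $\Gamma_{ii}=0$ do not affect $\Phi$.) The same bound holds for $l$, and so
\begin{equation}\label{eq:pair}
\bigl|\E[w_jw_lQ_{jl}]\bigr|\le C\,\E\frac{\tau^2}{h_jh_l}.
\end{equation}

\medskip\noindent\textit{Summing over pairs.}
By \eqref{eq:wood},
\[
\Gamma_{ii}\le G_{ii}+2h_j(GA)_{ij}^2+2h_l(GA)_{il}^2,\qquad \frac{h_j}{h_l}=\frac{Q_{ll}}{Q_{jj}},\qquad \frac1{h_jh_l}\le Q_{jj}Q_{ll}.
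\]
With $\tau_0=\sum_i|b_i|G_{ii}$ and $\tau_j=\sum_i|b_i|(GA)_{ij}^2$, this gives
\[
\frac{\tau^2}{h_jh_l}\le3\tau_0^2Q_{jj}Q_{ll}+12\tau_j^2\frac{Q_{ll}}{Q_{jj}}+12\tau_l^2\frac{Q_{jj}}{Q_{ll}} .
\]
Put $\sigma=\sum_ib_i^2G_{ii}$. By Cauchy--Schwarz, $\tau_0^2\le\sigma\tr G\le\sigma N/\eta^2$. By Cauchy--Schwarz and the two parts of \eqref{eq:ward},
\[
\sum_j\frac{\tau_j^2}{Q_{jj}}\le\sum_j\frac{(A^\top G^2A)_{jj}}{Q_{jj}}\sum_ib_i^2(GA)_{ij}^2\le\frac{\sigma}{\eta^2}.
\]
Since $N\ge1$, the sum of \eqref{eq:pair} over all pairs is at most $C\eta^{-2}\,\E[N^3\sigma]$.

\medskip\noindent\textit{Conclusion.}
Let $I=\{1,\dots,40\}$. Then $N^I\ge40$, and \eqref{eq:mono} gives $N\le2N^I$ and $G_{ii}\le G^I_{ii}$. Multiplying $N^I=40+\eta^2\tr G^I$ by $N^I$, we find that $(N^I)^2\le40^2+2\eta^2\sum_iN^IG^I_{ii}$. Lemma~\ref{lem:diag} now yields $(\E(N^I)^4)^{1/2}\le Cn\eta^2$, because $n\eta^2\ge1$. Using that lemma once more,
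\[
\E[N^3\sigma]\le8\sum_ib_i^2\,\bigl(\E(N^I)^4\bigr)^{1/2}\bigl(\E(N^IG^I_{ii})^2\bigr)^{1/2}\le Cn\eta^2 .
\]
Hence $\E[w^\top Qw]\le Cn$.
\end{proof}

\noindent It remains to absorb the error term in Lemma~\ref{lem:ibp}.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Let $L\ge1$ be chosen below; until then the constants do not depend on $L$. Displaying the dependence on $\eta$ and $b$, define
\[
\Theta=\sup_{\eta\ge L/\sqrt n}\ \sup_{b\in S^{n-1}}\E\Bigl[\min(N_\eta,1)\sqrt{q_\eta(b)}\Bigr].
\]
Since $q_\eta\le\eta^{-2}$, we have $\Theta\le\sqrt n<\infty$.

\medskip\noindent\textit{Comparing scales.}
We first show that
\begin{equation}\label{eq:scales}
\E\sqrt{\min(N_\eta,1)\,q_\eta(b)}\le C\Theta\qquad\text{for all }\eta\ge L/\sqrt n,\ b\in S^{n-1}.
\end{equation}
Recall that $N_\lambda=\sum_s\lambda^2/(s^2+\lambda^2)$, where $s$ runs over the singular values of $A$. Let $m\ge0$ be the least integer such that $\lambda=2^m\eta$ satisfies $N_\lambda\ge1/8$. If $m\ge1$, then $N_\lambda\le4N_{\lambda/2}<1/2$, so every singular value exceeds $\lambda$. In that case $q_\eta\le2q_\lambda$ and $N_\eta\le2\cdot4^{-m}N_\lambda\le4^{-m}$. For every value of $m$, including $m=0$, we conclude that
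\[
\sqrt{\min(N_\eta,1)\,q_\eta}\le12\cdot2^{-m}\min(N_\lambda,1)\sqrt{q_\lambda}.
\]
Bounding the right side by its sum over all $m\ge0$ and taking expectations proves \eqref{eq:scales}.

\medskip\noindent\textit{The error term.}
Let $L/\sqrt n\le\eta\le c_0$. By Lemma~\ref{lem:diag} with $I=\emptyset$, and since $\|b\|_1\le\sqrt n$,
\[
\E\Bigl[\one_{\{N\ge40\}}(N+1)\sum_i|b_i|G_{ii}\Bigr]\le C\sqrt n .
\]
Let $\theta_1,\dots,\theta_n$ be independent random signs, and consider the unit vector $b^\theta=(\theta_ib_i)_{i\le n}$. Then $\sum_ib_i^2G_{ii}=\E_\theta\,q(b^\theta)$. On $\{N<40\}$, Cauchy--Schwarz and the Kahane--Khintchine inequality give
\[
(N+1)\sum_i|b_i|G_{ii}\le\frac{41\sqrt N}{\eta}\bigl(\E_\theta\,q(b^\theta)\bigr)^{1/2}\le\frac C\eta\,\E_\theta\sqrt{\min(N,1)\,q(b^\theta)} .
\]
By \eqref{eq:scales}, the right side has expectation at most $C\Theta\sqrt n/L$. Lemmas~\ref{lem:ibp} and~\ref{lem:decouple} therefore imply
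\begin{equation}\label{eq:ED}
\E D\le C+C\Theta/L\qquad\text{for all }\eps\in[0,1].
\end{equation}

\medskip\noindent\textit{Closing the estimate.}
Take $\eps=0$. By \eqref{eq:ED}, Lemma~\ref{lem:lower}(a) and Proposition~\ref{prop:spread},
\[
\E\bigl[\min(N,1)\sqrt q\,\bigr]\le C+C\Theta/L+2\sqrt n\,e^{-c_0n}.
\]
For $\eta>c_0$ the left side is at most $1/c_0$. Thus $\Theta\le C_1+C_1\Theta/L$ for a constant $C_1\ge1$ that does not depend on $L$. Choosing $L=2C_1$ gives $\Theta\le2C_1$, and \eqref{eq:scales} is then the first assertion. For $n$ large we have $L/\sqrt n\le c_0$, so \eqref{eq:ED} gives $\E D\le C$ at $\eta=L/\sqrt n$. For $\eps\le1$, the second assertion now follows from Lemma~\ref{lem:lower}(b) and Markov's inequality. For $\eps>1$ it is trivial.
\end{proof}

\section{The incompressible bound}\label{sec:5}

\noindent From now on $\eta=L/\sqrt n$, with $L$ as in Theorem~\ref{thm:key}. Let $\mc F_j=\sigma(Y_l:l\ne j)$, let $z_j$ be an $\mc F_j$-measurable unit vector orthogonal to every $Y_l$ with $l\ne j$, and put $d_j=|\ip{z_j}{Y_j}|$. For any $x\in\R^n$,
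\begin{equation}\label{eq:dist}
|\ip{z_j}{Ax}|=d_j|x_j| .
\end{equation}
We use the distance theorem of Livshyts, Tikhomirov and Vershynin in its conditional form.

\begin{lemma}[{\cite[Section~5]{LTV}}]\label{lem:LTV}
Let $W$ be an $n\times(n-1)$ random matrix and $X$ a random vector in $\R^n$. Suppose that all entries of $W$ and $X$ are independent and satisfy $\mc L(\cdot,1)\le\kappa'<1$, that $\E\|W\|_{\HS}^2\le K'n^2$, and that $\E\|X\|_2^2\le K'n$. Let $z$ be a $W$-measurable unit vector orthogonal to the columns of $W$. For large $n$, with probability at least $1-2e^{-cn}$ over $W$,
\[
\sup_{u\in\R}\PP\bigl(|\ip zX-u|<t\,\big|\,W\bigr)\le C(t+e^{-cn})\qquad\text{for all }t\ge0,
\]
where $C,c>0$ depend only on $K'$ and $\kappa'$.
\end{lemma}

\noindent Theorem~1.2 of \cite{LTV} states this bound after averaging over $W$. Its proof establishes the conditional form: with the stated probability, $z$ has exponentially large randomized least common denominator with respect to $X$, and then \cite[Lemma~2.5]{LTV} applies. The same form is used in \cite[Lemma~4.5]{LP}.

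\medskip\noindent We need a version that improves when $d_j$ is typically large. Its proof uses comparison with a lazy symmetric sum, a device that goes back to \cite{KKS}.

\begin{lemma}\label{lem:local}
For each $j$ there is an event $\mc E_j\in\mc F_j$ with $\PP(\mc E_j^c)\le2e^{-cn}$ on which, for all $0\le t\le L$,
\[
\PP(d_j\le t\mid\mc F_j)\le C(t+e^{-cn})\,\E\Bigl[\frac1{1+d_j^2}\,\Big|\,\mc F_j\Bigr].
\]
\end{lemma}

\begin{proof}
Let $\widetilde Y_i=\chi_i(a_{ij}-a'_{ij})$, where $a'_{ij}$ is a copy of $a_{ij}$, $\chi_i$ is Bernoulli with mean $1/4$, and all of these are independent. Then $\mc L(2\widetilde Y_i,1)\le1-(1-\kappa)/4$ and $\E(2\widetilde Y_i)^2\le2K$. Let $\mc E_j$ be the event given by Lemma~\ref{lem:LTV} for $X=2\widetilde Y$ and $W=(Y_l)_{l\ne j}$. Condition on $\mc F_j$, assume that $\mc E_j$ holds, and write $z=z_j$. By monotonicity we may assume $t\ge e^{-cn}$, so that $\mc L(\ip z{\widetilde Y},t)\le Ct$.

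Let $\phi_i$ be the characteristic function of $z_iX_{ij}$. That of $\ip z{\widetilde Y}$ is $\widetilde\phi=\prod_i\bigl(\frac34+\frac14|\phi_i|^2\bigr)\ge0$. Therefore
\[
t\int_{-1/t}^{1/t}\widetilde\phi\le Ct\int_\R\widetilde\phi(\theta)e^{-t^2\theta^2/2}\,d\theta
\le C\,\E e^{-\ip z{\widetilde Y}^2/(2t^2)}\le C\mc L(\ip z{\widetilde Y},t)\le Ct .
\]
For $I\subset[n]$ put $T_I=\sum_{i\in I}z_iX_{ij}$. If $I$ is uniformly random, Esseen's inequality gives
\[
\E_I\,\mc L(T_I,2t)\le Ct\int_{-1/t}^{1/t}\prod_i\frac{1+|\phi_i|}2\le Ct\int_{-1/t}^{1/t}\widetilde\phi\le Ct .
\]
We can thus fix $I$ with $\mc L(T_I,2t)+\mc L(T_{I^c},2t)\le Ct$.

Let $m=\ip z{\E Y_j}$, so that $d_j=|m+T_I+T_{I^c}|$. The two sums are independent and centered, and their variances add up to at most $K$. In particular $\PP(d_j\le t)\le Ct$. If $|m|\ge2L$ and $d_j\le t$, then one of the two sums is at least $|m|/4$ in absolute value. Applying Chebyshev's inequality to that sum and the small ball bound to the other gives $\PP(d_j\le t)\le Ct/m^2$. In all cases $\PP(d_j\le t)\le Ct/(1+m^2)$. Finally, $\E(1+d_j^2)^{-1}\ge(1+K+m^2)^{-1}$ by Jensen's inequality.
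\end{proof}

\noindent For a unit vector $b$, put $y=A^\top Gb$. By the definition of $G$ and \eqref{eq:ward},
\begin{equation}\label{eq:ridge}
b-Ay=\eta^2Gb,\qquad \|y\|_2\le\sqrt q,\qquad \|b-Ay\|_2\le\eta\sqrt q .
\end{equation}
The next lemma takes the place of the projection estimate \cite[Theorem~4.4]{LP}.

\begin{lemma}\label{lem:normal}
For every unit vector $b$,
\[
\frac1{\sqrt n}\sum_{j=1}^n\E\,\frac{|\ip{z_j}b|}{1+d_j^2}\le C .
\]
\end{lemma}

\begin{proof}
Let $\Omega=\frac1n\sum_j(1+d_j^2)^{-1}\le1$. By \eqref{eq:dist} and \eqref{eq:ridge}, $|\ip{z_j}b|\le d_j|y_j|+\eta\sqrt q$. Cauchy--Schwarz gives
\[
\frac1{\sqrt n}\sum_j\frac{|\ip{z_j}b|}{1+d_j^2}\le\sqrt{q\,\Omega}+L\sqrt q\,\Omega\le(1+L)\sqrt{q\,\Omega}.
\]
If $N<1/2$, then all singular values of $A$ exceed $\eta$, and $\sum_jd_j^{-2}=\|A^{-1}\|_{\HS}^2\le2N/\eta^2\le2Nn$. Hence $\Omega\le2\min(N,1)$ in all cases, and Theorem~\ref{thm:key} applies.
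\end{proof}

\noindent We can now treat a single vector.

\begin{proposition}\label{prop:vector}
For every unit vector $b$ and every $\eps>0$,
\[
\PP\bigl(A\text{ is invertible and }\|A^{-1}b\|_2\ge1/\eps\bigr)\le C\eps+Ce^{-cn}.
\]
\end{proposition}

\begin{proof}
Let $\gamma=\rho\sqrt\delta/6$. By Theorem~\ref{thm:key} and Proposition~\ref{prop:spread}, it suffices to bound the probability of the event $\mc A$ that $A$ is invertible, $x=A^{-1}b$ satisfies $\|x\|_2\ge1/\eps$, $\sqrt q<\gamma/\eps$, and $\mc S_\emptyset$ holds.

On $\mc A$, put $x'=x-y$. By \eqref{eq:ridge}, $\|x'\|_2\ge1/(2\eps)$ and $\|Ax'\|_2\le\eta\gamma/\eps\le\eta\|x'\|_2$. Thus $x'$ is spread, and more than $\delta n$ indices satisfy $|x'_j|\ge\rho/(2\eps\sqrt n)$. Since $\|y\|_2\le\gamma/\eps$, at most $16\gamma^2n/\rho^2\le\delta n/2$ indices satisfy $|y_j|\ge\rho/(4\eps\sqrt n)$. So for at least $\delta n/2$ indices we have both
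\[
|x'_j|\ge\frac{\rho}{2\eps\sqrt n}\qquad\text{and}\qquad|x_j|\ge\frac{\rho}{4\eps\sqrt n}.
\]
For each such $j$, applying \eqref{eq:dist} to $x'$ gives $d_j\le2\gamma L/\rho\le L$. Applying it to $x$ gives $d_j=|\ip{z_j}b|/|x_j|$. Hence
\[
d_j\le t_j,\qquad\text{where }\ t_j=\min\bigl(L,\,4\eps\sqrt n\,|\ip{z_j}b|/\rho\bigr).
\]
The threshold $t_j$ is $\mc F_j$-measurable. By Markov's inequality and Lemmas~\ref{lem:local} and~\ref{lem:normal},
\[
\PP(\mc A)\le\frac2{\delta n}\sum_j\PP(d_j\le t_j)\le\frac{C\eps}{\sqrt n}\sum_j\E\,\frac{|\ip{z_j}b|}{1+d_j^2}+Ce^{-cn}\le C\eps+Ce^{-cn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:inverse} and~\ref{thm:main}]
Normalize $\|B\|_{\HS}=1$, and first let $n$ be large. By \eqref{eq:LTV}, $A$ is singular with probability at most $2e^{-cn}$. Let $g$ be an independent standard Gaussian vector in $\R^m$. For fixed invertible $A$, the Paley--Zygmund inequality gives $\|A^{-1}Bg\|_2\ge\frac12\|A^{-1}B\|_{\HS}$ with probability at least $3/16$. Applying Proposition~\ref{prop:vector} to $Bg/\|Bg\|_2$, conditionally on $g$, we obtain
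\begin{align*}
\PP\bigl(\|A^{-1}B\|_{\HS}\ge1/\eps\bigr)
&\le2e^{-cn}+\tfrac{16}3\,\PP\bigl(A\text{ is invertible and }\|A^{-1}Bg\|_2\ge1/(2\eps)\bigr)\\
&\le C\eps\,\E\|Bg\|_2+Ce^{-cn}\le C\eps+Ce^{-cn}.
\end{align*}
For $n>n_0(K,\kappa)$, the constant in front of the exponential is removed by halving $c$.

Now let $n\le n_0$. The $k$-th leading principal minor of $A$ is an affine function of $a_{kk}$ whose slope is the preceding minor. By \eqref{eq:hyp} and induction, $|\det A|\ge1$ with probability at least $(1-\kappa)^n$. By Markov's inequality, $\|A\|_{\HS}\le C$ outside an event of probability $(1-\kappa)^{n_0}/2$. Hence there are $\eps_0,p_0>0$, depending only on $K$ and $\kappa$, with $\PP(s_{\min}(A)\ge\eps_0)\ge p_0$. Since $\|A^{-1}B\|_{\HS}\le1/s_{\min}(A)$, for $\eps<\eps_0$ the probability in question is at most $1-p_0$, which is at most $e^{-cn}$ if $c\le p_0/n_0$. For $\eps\ge\eps_0$ it is at most $\eps/\eps_0$. This proves Theorem~\ref{thm:inverse}.

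Finally, take $B=M^{-1}$ and use $1/s_{\min}(MA)\le\|A^{-1}M^{-1}\|_{\HS}$. This gives \eqref{eq:main} for $\eps>0$, and the case $\eps=0$ follows by letting $\eps\downarrow0$.
\end{proof}

\end{document}
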